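# Rotation forces a time delay in the centre of a non-singular black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lorenzo, Giusti and Speziale built rotating black holes with bounded curvature and an adjustable time delay $\alpha$ in the centre, at the price of a discontinuous curvature and a violated weak energy condition. We ask which delays are compatible with a smooth metric and the energy conditions, making no ansatz for the interior. We prove that rotation makes the delay compulsory. Every regular interior of a Kerr black hole that obeys the null energy condition has $\alpha>a^2/16m^2$, for all $0<|a|\le m$, and the same holds behind a rotating Hayward horizon. As a consequence, the Kerr metric must be modified at a macroscopic radius. The bound has the right order in the spin. For slow rotation we construct smooth interiors that obey the weak energy condition and realise every $\alpha$ from $(1+\varepsilon)a^2/4m^2$ up to $1$. We also prove that the coefficient $1/4$ is optimal among smooth deformations of a spherical interior.

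## I. Introduction

A non-singular black hole keeps the horizon and the exterior of a classical one, and replaces the singularity by a regular core. A basic invariant of the core is the rate of a clock at rest in it. If $\xi$ is the stationary Killing vector, normalised at infinity, one writes
$$
-g(\xi,\xi)\big|_{\rm centre}=N^2=1-\alpha \tag{1}
$$
and calls $\alpha$ the time delay [1]. Hayward's metric [2] has $\alpha=0$ and obeys the weak energy condition. In spherical symmetry that condition only requires $\alpha\ge0$ [3], so a positive delay is optional.

Rotating models are usually generated with the Newman–Janis algorithm [4]. De Lorenzo, Giusti and Speziale [5] found that the algorithm turns their spherical metric with $\alpha>0$ into a singular one, while inserting the delay afterwards keeps the Kretschmann invariant bounded. That invariant remains discontinuous at $r=0$, and the weak energy condition fails. The failure was later proved for the Kerr-like class with a radial mass function [6], and it persists in recent variants [7,8]. Other approaches regularise the ring with a conformal factor [9], or join a de Sitter core to Kerr through a null shell [10] or a thick layer [11]. These works treat particular families of metrics. To our knowledge, none of them ties the time delay to the spin.

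We establish such a relation for arbitrary regular interiors, defined in Section II. In Section III we prove that the null energy condition implies $\alpha>a^2/16m^2$ at every spin, and $\alpha\ge a^2/4m^2-O(|a|^3)$ along smooth slowly rotating families. In Section IV we show that the second bound is sharp and that every larger delay occurs. The metrics constructed there are smooth and obey the weak energy condition, so at small spin they remove both defects of the metrics in [5].

The proof compares two estimates of the Killing volume [12] of the interior. One uses the light cone of the centre, as in the comparison theorems of [13]. The other is an inequality of Heintze–Karcher type [14], known for static spacetimes from [15,16]; see [17] for static comparison geometry under the null energy condition. The new step is to apply the second estimate to a cut of the horizon that breaks the axial symmetry, and to drag this cut along a rotating Killing vector. This is what makes it sensitive to the angular momentum at order $a^2$.

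## II. Non-singular rotating black holes

Write $s=\sin\theta$, and let $\langle\cdot\rangle$ denote the average over the unit sphere. Outside the horizon we take the Gürses–Gürsey metric [18],
$$
g=-\frac{\Delta}{\Sigma}(dv-as^2d\phi)^2+2(dv-as^2d\phi)\,dr+\Sigma\,d\theta^2+\frac{s^2}{\Sigma}\big((r^2+a^2)d\phi-a\,dv\big)^2, \tag{2}
$$
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2rM(r)+a^2$. Its Killing vectors are $\xi=\partial_v$ and $\eta=\partial_\phi$.

**Horizon.** We assume that the horizon $\mathcal H=\{r=r_+\}$ satisfies $\Delta'(r_+)\ge0$ and $M'(r_+)\ge0$, and we set $M_+=M(r_+)$. This covers the outer horizons of Kerr, of Kerr–Newman, and of the rotating Hayward and Bardeen metrics of the form (2). In all these cases $M_+\le m$, the ADM mass.

The horizon has area $4\pi R^2$, with $R^2=r_+^2+a^2=2r_+M_+$. Its generator is $\zeta=\xi+\Omega_H\eta$, with $\Omega_H=a/R^2$. Since $r_+\Delta'(r_+)=r_+^2-a^2-2r_+^2M'(r_+)$, we have $|a|\le r_+$, and the surface gravity obeys
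$$
\kappa_H=\frac{\Delta'(r_+)}{2R^2}\le\frac{r_+^2-a^2}{2r_+R^2}. \tag{3}
$$

**Regular interiors.** Let $\mathcal B$ be a compact connected 3-manifold bounded by a sphere, for instance a ball. A *regular interior* is a smooth Lorentzian metric on $\mathbb R\times\mathcal B$ such that:

1. it joins smoothly to the exterior along $\mathcal H=\mathbb R\times\partial\mathcal B$;
2. $\xi$ and $\eta$ extend to commuting Killing vectors;
3. the coordinate $t$ on $\mathbb R$ has spacelike level sets, with $\xi=\partial_t$ and $\eta(t)=0$.

We assume nothing about inner horizons, circularity or matter content.

An interior point $p$ is *central* if $\xi$ is timelike at $p$ and every generator of $\mathcal H$ meets $J^-(p)$. In other words, a clock can rest at $p$ and receive signals from all over the horizon. Its time delay is given by (1).

Future-directed causal curves cannot leave the interior. Parametrised by $t$, they have uniformly bounded speed in $\mathcal B$. By the Arzelà–Ascoli theorem, the causal future and past of a compact set are therefore closed in $\mathbb R\times\mathcal B$.

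**Energy conditions.** The null energy condition (NEC) is ${\rm Ric}(k,k)\ge0$ for null $k$. The weak one (WEC) is $G(u,u)\ge0$ for timelike $u$. We use three standard facts [19].

* **(F1)** Let $\varrho^2$ be the area element along the generators $L=\partial_\lambda$ of a null hypersurface. Before the first focal point, $\partial_\lambda^2\varrho\le-\frac12{\rm Ric}(L,L)\varrho$. The NEC thus makes $\varrho$ concave.
* **(F2)** Let $S$ be a point or a spacelike surface, and let $p'\in J^+(S)\setminus I^+(S)$. Every causal curve from $S$ to $p'$ is a null geodesic normal to $S$, with no focal point before $p'$. The same holds with time reversed.
* **(F3)** Dragging the hypersurface along a Killing vector $K$ sweeps out 4-volume with density $|g(K,L)|\varrho^2$. The factor $g(K,L)$ is constant along each generator.

**Spherical interiors.** Consider
$$
g=-W(\lambda)\,dv^2+2\,dv\,d\lambda+g_\perp,\qquad g_\perp=r(\lambda)^2d\Omega^2, \tag{4}
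$$
with the centre at $\lambda=0$, where $W=N^2$ and $\dot r=1/N$. A dot denotes $d/d\lambda$. Define
$$
6\mu=r^4\,(W/r^2)^{\displaystyle\cdot}+2\lambda,\qquad \rho=(1-\dot Wr\dot r-W\dot r^2)/r^2 .
$$
The warped product formulae give, for a scalar function $\Lambda$ and any unit timelike $u$,
$$
{\rm Ric}=\Lambda g-\frac{2\ddot r}{r}d\lambda^2+\frac{3\dot\mu}{r^2}g_\perp,\qquad
G(u,u)=\rho+\frac{3\dot\mu}{r^2}g_\perp(u,u)-\frac{2\ddot r}{r}\big(u(\lambda)^2+W\big). \tag{5}
$$
Differentiating $\rho$ gives
$$
\dot\rho=-\frac{6\dot r\dot\mu}{r^3}-\frac{\ddot r}{r^5}\,(Wr^4)^{\displaystyle\cdot}. \tag{6}
$$
One always has $u(\lambda)^2+W\ge0$. The WEC therefore holds if $\ddot r\le0$, $\dot\mu\ge0$ and $\rho\ge0$. When $r=\lambda$ and $W=1-2M/r$, we have $\mu=M-rM'/3$.

## III. The time delay required by rotation

**Theorem 1.** *Let $a\neq0$. In a regular interior obeying the NEC, every central point has*
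$$
\alpha>\frac{a^2}{16M_+^2}. \tag{7}
$$

Let $V$ be the 4-volume of $I^+(\mathcal H)\cap\{0\le t\le1\}$. We bound $V$ from below in terms of $N$, and from above in terms of horizon data. Every orbit of a Killing vector $K$ with $K(t)=1$ crosses this slab in unit parameter length.

**The volume seen from the centre.** We claim that
$$
V\ge\frac{4\pi}{3}NR^3 . \tag{8}
$$
Let $\gamma_x(\lambda)$ be the past-directed null geodesic from $p$ with initial tangent $-\xi/N+x$, where $x$ is a unit vector orthogonal to $\xi$. Then $g(\xi,\dot\gamma_x)=N$. Let $\varrho^2$ be the area per unit solid angle at $p$, so that $\varrho(0)=0$ and $\dot\varrho(0)=1$. Let $D\subset S^2$ be the set of directions whose geodesic reaches $\mathcal H$, at parameter $\ell(x)$, in a point outside $I^-(p)$. These intersections are transversal.

Each generator of $\mathcal H$ has a last point in $J^-(p)$. This point is not in the open set $I^-(p)$, so by (F2) it is the endpoint of some $\gamma_x$ with $x\in D$. Thus $D$ maps onto the space of generators. The Jacobian of this map is $\varrho(\ell)^2$, because the cone and the horizon induce the same area element on their intersection. Hence
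$$
\int_D\varrho(\ell)^2\,d\Omega\ge4\pi R^2 .
$$
For $x\in D$ there is no conjugate point before $\ell$. By (F1), $\dot\varrho\le1$, and so $\int_0^\ell\varrho^2d\lambda\ge\int_0^\ell\varrho^2\dot\varrho\,d\lambda=\varrho(\ell)^3/3$.

Now drag the open segments $0<\lambda<\ell(x)$, $x\in D$, along the flow $\Phi_\tau$ of $\xi$. They stay in $I^+(\mathcal H)$, and they do not overlap. To see this, suppose $\gamma_x(\lambda)=\Phi_{-\tau}\gamma_{x'}(\lambda')$ with $\tau\ge0$.

* If $\tau>0$, this point lies in $J^-(\Phi_{-\tau}p)\subset I^-(p)$, because the orbit of $p$ is timelike.
* If $\tau=0$ and $x\ne x'$, there is a broken null geodesic from $\gamma_x(\ell)$ to $p$.

In either case $\gamma_x(\ell)\in I^-(p)$, a contradiction. By (F3) and Hölder's inequality,
$$
V\ge\frac N3\int_D\varrho(\ell)^3d\Omega\ge\frac N3\,\frac{(4\pi R^2)^{3/2}}{(4\pi)^{1/2}},
$$
which is (8).

**The volume seen from the horizon.** Let $S$ be a smooth cut of $\mathcal H$. Let $L$ be its ingoing future null normal, normalised by $g(L,\zeta)=-1$. Suppose that the convergence $\Theta$ of $L$, which is minus its expansion, is positive. We claim that for any constant $c$, with $K=\zeta-c\eta$,
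$$
V\le\frac23\int_S\frac{|g(K,L)|}{\Theta}\,dA . \tag{9}
$$
Take a point of $I^+(\mathcal H)$ and follow its $K$-orbit. At early times the orbit is outside $J^+(S)$, since $t\to-\infty$. At late times it is in $I^+(S)$, because the flow carries any given point of $\mathcal H$ into the future of $S$. The orbit therefore meets $\partial J^+(S)=J^+(S)\setminus I^+(S)$.

By (F2), the meeting point lies on a null geodesic normal to $S$, no later than its first focal point. This geodesic is tangent to $L$, since the other normal stays in $\mathcal H$. Thus the $K$-translates of these segments cover $I^+(\mathcal H)$.

Normalise $\varrho=1$ on $S$. Then (F1) gives $0\le\varrho\le1-\Theta\lambda/2$ on each segment, so $\int\varrho^2d\lambda\le2/(3\Theta)$. Together with (F3), this proves (9).

Combining (8) and (9) eliminates the interior:
$$
N\le\frac1{2\pi R^3}\int_S\frac{|g(K,L)|}{\Theta}\,dA . \tag{10}
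$$
For a round cut of a Schwarzschild horizon, (10) reads $N\le1$.

**Choosing the cut.** Use the co-rotating angle $\psi=\phi-\Omega_Hv$, and write the cut as $v=w(\theta,\psi)$. Put $\sigma=\Sigma/R^2$. Appendix A shows that $-g(K,L)=1+cw_\psi$ and
$$
\Sigma\Theta=2r_++2r_+\Omega_Hw_\psi-\frac{(sw_\theta)_\theta}{s}-\frac{\sigma^2}{s^2}w_{\psi\psi}-\kappa_H\Big[w_\theta^2+\Big(as-\frac{\sigma}{s}w_\psi\Big)^2\Big]. \tag{11}
$$
The terms linear in $w_\psi$ express frame dragging. They make the rays on one side of a displaced cut converge faster than those on the other, and $K$ can give more weight to the faster side. For a displacement $b$, the gain is of order $ab$ and the cost is of order $b^2$.

Take $a>0$ and $r_+=1$, and define
$$
q=\frac{a^2}{R^2}\in\big(0,\tfrac12\big],\qquad z=\Omega_H=\sqrt{q(1-q)}=\frac{a}{2M_+},\qquad \kappa=\tfrac12-q .
$$
Then $\sigma=1-qs^2$ and $R^2=1/(1-q)$. By (3), replacing $\kappa_H$ with $\kappa$ can only decrease (11). We choose
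$$
w=\kappa^{-1}\log\Psi,\qquad\Psi=1+\kappa bs\cos\psi,\qquad b=\frac z2,\qquad c=\frac\nu b,\qquad \nu=\sqrt{1-\kappa^2b^2},
$$
with $w=bs\cos\psi$ if $\kappa=0$. The logarithm cancels the terms of (11) that are quadratic in $w$, leaving
$$
\Psi\Sigma\Theta\ge A+bs(\beta\cos\psi-z\gamma\sin\psi),\qquad
-\Psi g(K,L)=1+s(\kappa b\cos\psi-\nu\sin\psi)\ge0, \tag{12}
$$
where
$$
A=2-\kappa a^2s^2,\qquad\beta=\kappa A+\beta_0,\qquad\beta_0=2-2q+q^2s^2,\qquad\gamma=2+\frac{1-2q}{1-q}\,\sigma .
$$
In Appendix B we check that $\Theta>0$, and we show that (10) and (12) give
$$
N^2<1-\frac{z^2}{4}=1-\frac{a^2}{16M_+^2}.
$$
This proves Theorem 1. ∎

**Size of the modified region.** One might hope to restore smoothness and the NEC by changing (2) only in a Planck-sized neighbourhood of $r=0$. For macroscopic spin this is impossible.

**Corollary.** *Suppose that a regular interior obeying the NEC coincides with (2) for $r\ge r_c>0$, and that $M(r)\le m$. Then*
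$$
r_c\ge\frac{a^4}{32m^3}. \tag{13}
$$

*Proof.* Take $a\ne0$ and $r_c<r<r_+$. We claim that $2rM(r)/(r^2+a^2)>a^2/16M_+^2$. If $\Delta(r)\le0$, the left side is at least $1$, and the claim follows from $|a|\le M_+$.

If $\Delta(r)>0$, the left side is the time delay of a point on the axis at this radius. That point is central. Indeed, the ingoing principal null rays lead from every generator to the cylinder of radius $r$. On this cylinder the Killing vector $(r^2+a^2)\xi+a\eta$ is timelike, so a slow timelike drift reaches the axis. Translating the whole curve along $\zeta$ makes it end at the chosen point. Theorem 1 now gives the claim.

It follows that $2rm/a^2>a^2/16m^2$. Letting $r\to r_c$ gives (13). ∎

For ten solar masses and $a=m/2$, the radius (13) is about thirty metres.

**Slow rotation.** The constant in (7) can be improved when the interior has a smooth non-rotating limit.

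**Theorem 2.** *Let $g_a$, $0\le a<a_0$, be regular interiors of Kerr black holes of mass $m$, obeying the NEC and depending smoothly on $a$. Suppose that $g_0$ has the form (4), and that its centre $p$ stays on the rotation axis. Then*
$$
\alpha(p)\ge\frac{a^2}{4m^2}-O(a^3). \tag{14}
$$

*Proof.* For $g_0$, the function $r(\lambda)$ is concave, with slope $1/N$ at the centre and slope $1$ at the horizon. So either $\alpha>0$ at $a=0$, and (14) is trivial, or $r=\lambda$. Assume the latter. By (5), $\mu$ is then non-decreasing from $0$ to $m$.

For small $a$, the past light cone of $p$ is smooth away from its vertex up to $\mathcal H$. It meets $\mathcal H$ in an axisymmetric cut, with $w={\rm const}+O(a)$ in $C^2$. Normalise its generator by $g(L,\xi)=-1$. Since $g(L,\eta)=0$, this agrees with the normalisation in (11). Let $\lambda$ be the corresponding affine distance from $p$, and put $d\mathcal V=\varrho^2d\lambda\,d\Omega$. Now $\dot\varrho=1/N$ at $p$, and $\dot\varrho=\Theta\varrho/2$ at $\mathcal H$.

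Expanding (11) in units $r_+=1$ gives
$$
\frac1{16\pi}\int\Theta^2dA=1+\tfrac14\langle(\Delta_Sw)^2\rangle-\tfrac12\langle|\nabla w|^2\rangle+O(a^3)\ge1-O(a^3).
$$
Here $\Delta_S$ is the Laplacian of the unit sphere, and we used that its first non-zero eigenvalue is $-2$. Next, (F1) gives $-(\dot\varrho^2)^{\displaystyle\cdot}\ge\varrho\dot\varrho\,{\rm Ric}(L,L)$, while $\dot\varrho\ge1-O(a)$ and $\varrho\le2m+O(a)$. Integrating over the cone,
$$
4\pi(N^{-2}-1)+O(a^3)\ge\frac{1-O(a)}{2m}\int{\rm Ric}(L,L)\,d\mathcal V . \tag{15}
$$

Let $\underline L$ be the second null normal of the spheres $\lambda={\rm const}$, with $g(L,\underline L)=-1$. The vector $L+c\eta+\frac12c^2|\eta|^2\underline L$ is null for every constant $c$. The NEC therefore gives
$$
0\le\int{\rm Ric}(L,L)\,d\mathcal V+2c\int{\rm Ric}(L,\eta)\,d\mathcal V+c^2I+O(c^3),
$$
where $I=\int\big[{\rm Ric}(\eta,\eta)+|\eta|^2{\rm Ric}(L,\underline L)\big]d\mathcal V$. By Komar's formula, the middle integral is $\pm8\pi am$. By (5),
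$$
I=8\pi\int_0^{2m}\mu'r^2dr+O(a)\le32\pi m^3+O(a).
$$
Choosing $c=\mp a/4m^2$ yields $\int{\rm Ric}(L,L)\,d\mathcal V\ge2\pi a^2/m-O(a^3)$. Inserting this in (15) proves (14). ∎

## IV. Realising the time delay

**Theorem 3.** *For every $\varepsilon>0$ there is $a_0>0$ with the following property. Let $|a|<a_0m$ and*
$$
(1+\varepsilon)\frac{a^2}{4m^2}\le\alpha<1 .
$$
*Then the Kerr black hole $(m,a)$ has a regular interior on $\mathbb R\times{\rm ball}$ that obeys the WEC. This interior is exactly Kerr near the horizon and exactly de Sitter near the centre, and the centre is a central point with time delay $\alpha$.*

*Moreover, there is a family as in Theorem 2 with $\alpha\le(1+\varepsilon)a^2/4m^2$.*

We remove the rotation in a layer just inside the horizon, where $r$ is a time coordinate, and then attach a spherical core. A spacelike transition layer was used without rotation in [20]. Set $m=1$ and fix a small $\delta>0$. All auxiliary functions in the layer are chosen independently of $a$, which is taken small at the end.

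**Switching on the matter.** Choose $2-\delta<r_4<r_3<r_1<r_0<2$ with $r_4^2>r_0^3/2$. Choose a smooth $\mu(r)>0$ such that:

* $\mu=1$ for $r\ge r_0$, and $\mu'>0$ for $r<r_0$;
* $\mu'$ is decreasing just below $r_0$;
* $\mu(r_3)<\delta\mu(r_1)/4$.

Let $M$ solve $M-rM'/3=\mu$, with $M=1$ for $r\ge r_0$. Then
$$
M\ge r^3/r_0^3,\qquad M'=3r^2\int_r^{r_0}\mu'(x)\,x^{-3}dx .
$$
Consequently $W_0=1-2M/r$ is negative on $[r_4,r_0]$. On $[r_4,r_0)$, $M'$ is positive and $M'/\mu'$ is bounded.

For $r\ge r_1$ we use the metric (2). Its WEC amounts to $M'\ge0$ and $3\Sigma\mu'\ge4a^2\cos^2\theta\,M'$, by Eqs. (2.4)–(2.6) of [6]. Both hold on $[r_4,r_0]$ for small $a$.

On $[r_4,r_1]$ it will be enough to verify the NEC. All our metrics there are small perturbations of the spherical one with mass function $M$, so $G(X,X)<0$ for the spacelike vector $X=\xi$. For timelike $u$, the function $\tau\mapsto G(u+\tau X,u+\tau X)$ is then concave. The NEC makes it non-negative at the two values $\tau_-<0<\tau_+$ where $u+\tau X$ is null. It is therefore non-negative at $\tau=0$.

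**Making the NEC strict.** For $r<r_1$, multiply (2) by $e^{2a^2\chi}$, where $\chi=-e^{-1/(r_1-r)}$. For null $k$, this adds to ${\rm Ric}(k,k)$ at least
$$
-2a^2\big[\chi''\,k(r)^2+\chi'\,\nabla^2r(k,k)\big].
$$
Since $\nabla r$ is timelike, $|\nabla^2r(k,k)|\le C\,k(r)^2$, uniformly for small $a$. Just below $r_1$ we have $\chi''<0$ and $\chi'/\chi''\to0$. The added term is thus positive on an interval $[r_2,r_1)$. We take $r_2>r_3$ so close to $r_1$ that $\mu(r_2)>\mu(r_1)/2$ and $|\chi'(r_2)|<\delta$.

**Removing the rotation.** In Boyer–Lindquist coordinates $(T,r,\theta,\varphi)$, the metric obtained so far has the form
$$
g=-W\,dT^2+\frac{n^2}{W}dr^2+F_1^2d\theta^2+F_2^2s^2(d\varphi-\omega\,dT)^2 . \tag{16}
$$
The functions $W,n,F_1,F_2$ of $(r,\theta)$ are even in $a$, and $\omega$ is odd. To leading order,
$$
W=W_0+a^2W_2,\qquad n=1+a^2n_2,\qquad F_1F_2=r^2(1+2a^2f_2),\qquad\omega=a\omega_1(r),
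$$
with $F_i=r+O(a^2)$. Define $j(r)$ by $r^4\omega_1'=-6j$, and put
$$
\mathcal M=\frac2r\big[n_2-(rf_2)'\big]'+\frac{\Delta_S(W_2/W_0-n_2)}{r^2W_0}-\frac{3j'^2s^2}{r^4\mu'} . \tag{17}
$$
Appendix C proves that, for small $a$, a metric of this form obeys the NEC on any compact interval of $r$ where $\mu'>0$ and $\mathcal M>0$. It also shows that (2) has $j=\mu$ and $\mathcal M=0$, and that the conformal factor changes the latter to $\mathcal M=-2\chi''$.

Our conditions on $\mu$ imply $(1+\delta)\big(\mu(r_2)-\mu(r_3)\big)>\mu(r_2)$. We can therefore continue $j$ smoothly inward so that
$$
0\le j'\le(1+\delta)\mu',\qquad j=0\ \text{ near and below } r_3 .
$$
Use a radial cutoff between $r_2$ and $r_3$ to interpolate $(W,n,F_1^2,F_2^2,\omega-a\omega_1)$ to $(W_0,1,r^2,r^2,0)$. This preserves smoothness on the axis.

Next choose a smooth function $\mathcal M_*(r)\ge0$ that equals $-2\chi''$ near and above $r_2$, is positive on $[r_3,r_2]$, and vanishes near $r_4$. We can arrange $\int_{r_4}^{r_1}r\mathcal M_*dr\le10\delta$. Two corrections make $\mathcal M=\mathcal M_*$:

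1. Add a function of $r$ to $n_2$. By integration, this sets $\langle\mathcal M\rangle=\mathcal M_*$.
2. Add a function of zero spherical mean to $W_2$. By solving Poisson's equation on each sphere, this cancels $\mathcal M-\langle\mathcal M\rangle$.

Both corrections vanish near $r_2$, and the second vanishes near and below $r_3$. The NEC now holds on $[r_3,r_2]$.

For $r\le r_3$ the metric is exactly spherical, since the constant $\omega$ can be absorbed into $\varphi$. It has $W=W_0$ and $n_2'=r\mathcal M_*/2\ge0$. In the form (4), with $d\lambda=n\,dr$, it satisfies $\ddot r\le0$, and also $\dot\mu>0$ and $\rho>0$ for small $a$. So it obeys the WEC.

**The delay produced by the layer.** Let $Y=\langle n_2-(rf_2)'\rangle$, which vanishes in the Kerr region. Averaging (17) gives
$$
Y'=\frac r2\langle\mathcal M\rangle+\frac{j'^2}{r^3\mu'} .
$$
Near $r_4$, $n$ equals the constant $N_1=1+a^2Y(r_4)$. Since $\int j'dr=1$,
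$$
1-N_1^2\le2a^2\Big(\frac{1+\delta}{r_4^3}+5\delta\Big)\le(1+\varepsilon)\frac{a^2}{4} \tag{18}
$$
when $\delta$ is small enough.

**The core.** Take any $N\in(0,N_1]$ and a small $r_*>0$. Continue $n(r)$ as a smooth non-decreasing function, with $n=N$ for $r\le r_*$ and $n=N_1$ for $2r_*\le r\le r_4$. Set $\lambda=\int_0^rn\,dr$. Then $\ddot r\le0$, and $\ddot r$ vanishes in the core outside $[r_*,2r_*]$.

Write $\tilde\mu$ for the function $\mu$ of Section II computed from this metric. Near $r_4$,
$$
6\tilde\mu=\frac{6\mu-2r}{N_1}+2\lambda=6\mu+O(a^2)+O(r_*),
$$
and $\tilde\mu$ is increasing. Continue it smoothly as a non-decreasing function that equals $\mu_*=\mu(r_4)/2$ on $[r_*,r_4/2]$ and vanishes near $r=0$. Define $W$ for $r<r_4$ by
$$
\frac{d}{dr}\frac W{r^2}=\frac{n\,(6\tilde\mu-2\lambda)}{r^4}. \tag{19}
$$
On $[r_*,2r_*]$, integrating (19) and using the monotonicity of $n$ gives $rW\le-2n\mu_*+O(r_*)$. Hence, on this interval,
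$$
\frac1{r^2}\frac{d(Wr^4)}{dr}=n(6\mu_*-2\lambda)+6rW\le-6n\mu_*+O(r_*)<0,
$$
provided $r_*$ is small compared with $N\mu_*$. By (6), $\rho$ is non-increasing in $r$ throughout the core, so $\rho\ge\rho(r_4)>0$. The WEC follows from (5).

Near $r=0$, equation (19) integrates to $W=N^2(1-\rho r^2/3)$ with constant $\rho$. This is de Sitter space, and its centre has time delay $1-N^2$. By (18), every value stated in the theorem occurs.

**Global properties.** Extend the advanced time $v$ through the layer as $T$ plus a function of $r$, and look for a time function $t=v-h(r)$. At each $r$, the values of $h'$ that make $dt$ timelike with the correct orientation form an open interval. This interval contains:

* $h'=1$, where the metric is (2);
* all large $h'$, in the layer;
* all small positive $h'$, in the core;
* $h'=N/W$ near the centre, which gives the smooth static time of de Sitter space.

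A partition of unity in $r$ then produces $t$.

From any generator of $\mathcal H$ one reaches the centre by following a principal null ray, then the timelike direction $-\partial_r$ of (16), and then a radial null ray. After a translation along $\zeta$, this shows that the centre is central.

Finally, for $N=N_1$ all choices can be made smoothly in $a$. This gives the family claimed in the theorem. ∎

## V. Conclusions

The time delay of [5] is a free parameter. Once the metric is smooth and the null energy condition holds, it is bounded below by the spin. The bound $\alpha>a^2/16m^2$ holds up to and including extremality, and it involves no curvature scale and no ansatz for the core. It also excludes any smooth completion obeying the null energy condition that modifies Kerr only near $r=0$.

For slow rotation, the set of delays compatible with either the null or the weak energy condition contains $[(1+\varepsilon)a^2/4m^2,1)$ and is contained in $(a^2/16m^2,1)$. Along smooth deformations of a spherical interior, the threshold is exactly $a^2/4m^2$ at leading order.

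We have not closed the factor of four for general interiors, and our construction is limited to small spin. We also make no claim about the stability of the inner horizons or the maximal extension of these metrics.

## Appendix A. Convergence of a horizon cut

In the coordinates $(v,r,\theta,\psi)$ we have $\zeta=\partial_v$, $\sqrt{-g}=\Sigma s$, and
$$
\Sigma g^{-1}=\Delta\,\partial_r^2+2\big[(r^2+a^2)\partial_v+\big(a-\Omega_H(r^2+a^2)\big)\partial_\psi\big]\partial_r+\partial_\theta^2+\Big(as\,\partial_v+\frac{1-a\Omega_Hs^2}{s}\partial_\psi\Big)^2 .
$$
The ingoing null hypersurfaces issuing from the $\zeta$-translates of $S$ are the level sets of a function
$$
u=v-w-(r-r_+)f+O\big((r-r_+)^2\big),\qquad\zeta(u)=1 .
$$
Then $L=-\nabla u$, $\Theta=\Box u$, and $-g(K,L)=K(u)=1+cw_\psi$.

On $\mathcal H$, the eikonal equation gives $2R^2f=w_\theta^2+(as-\sigma w_\psi/s)^2$. The coefficients of $\partial_r^2$ and $\partial_\psi\partial_r$ vanish there, so
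$$
\Sigma\,\Box u=-\Delta'f+2r_++2r_+\Omega_Hw_\psi-\frac{(sw_\theta)_\theta}{s}-\frac{\sigma^2}{s^2}w_{\psi\psi}.
$$
Substituting $f$ and $\Delta'=2\kappa_HR^2$ gives (11).

## Appendix B. The angular integral

Write $A=2(1-ks^2)$, where $k=q(1-2q)/(4(1-q))\le q/4$. We have
$$
3-2q\le\gamma\le3,\qquad\beta_0\le2-2q+q^2,\qquad\beta\le(1-q)(3-q),\qquad\nu\ge1-q/16 .
$$
Introduce the plane vectors $\mathbf d=bs(\beta,-z\gamma)$, $\mathbf e=s(\kappa b,-\nu)$ and $\mathbf n=(\cos\psi,\sin\psi)$. Since $z^2\le1/4$, we have $|\mathbf d|^2\le45/64$, whereas $A\ge7/4$. So (12) implies $\Theta>0$.

With $H=\sqrt{A^2-|\mathbf d|^2}$, elementary integration gives
$$
\int_0^{2\pi}\frac{1+\mathbf e\cdot\mathbf n}{A+\mathbf d\cdot\mathbf n}\,\frac{d\psi}{2\pi}=\frac1A-\frac{A\,\mathbf e\cdot\mathbf d-|\mathbf d|^2}{AH(A+H)} . \tag{20}
$$
The last numerator equals $z^2s^2\Pi/4$, where $\Pi=2A\nu\gamma-\beta\beta_0-z^2\gamma^2$.

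The expression $\Pi$ is increasing in $\gamma$ on $[0,3]$, so we may bound it below by setting $\gamma=3-2q$. We use
$$
4\nu(3-2q)\ge12-\tfrac{35}4q,\qquad\beta\beta_0+z^2(3-2q)^2\le(1-q)(6+q-7q^2+3q^3)\le6-5q .
$$
These give
$$
\Pi\ge\big(12-\tfrac{35}4q\big)(1-ks^2)-(6-5q)\ge\big(6-\tfrac{15}4q\big)(1-2ks^2)\ge6\big(1-\tfrac58q\big)(1-ks^2)^3 .
$$
In particular $\Pi>0$, so we may replace $AH(A+H)$ in (20) by its upper bound $2A^3$. Since $dA=R^2d\Omega$, inequality (10) becomes
$$
\frac NR\le\Big\langle\frac{\sigma}{1-ks^2}\Big\rangle-\frac{3z^2}{16}\big(1-\tfrac58q\big)\langle\sigma s^2\rangle . \tag{21}
$$

Recall that $\langle s^2\rangle=2/3$ and $\langle s^4\rangle=8/15$. For the first term of (21), use
$$
\frac\sigma{1-ks^2}\le1-(q-k)(s^2+ks^4),\qquad q-k=\frac{3q}4+\frac{q^2}{4(1-q)} .
$$
That term is then at most
$$
1-\frac q2-\frac{q^2(8-6q)}{30(1-q)}\le1-\frac q2-\frac{4q^2}{15}.
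$$
The subtracted term equals
$$
\frac q8(1-q)\big(1-\tfrac45q\big)\big(1-\tfrac58q\big)\ge\frac q8-\frac{5q^2}{16}+\frac{q^3}5\qquad(0\le q\le\tfrac12).
$$
Hence $N\sqrt{1-q}\le F$, where $F=1-\frac58q+\frac1{20}q^2-\frac15q^3$. Finally,
$$
(1-q)\Big(1-\frac{z^2}4\Big)-F^2=\frac{3q^2}{320}+q^3\Big(\frac{17}{80}-\frac{101}{400}q\Big)+\frac{q^5}{50}(1-2q).
$$
This is positive for $0<q\le\frac12$, so $N^2<1-z^2/4$.

## Appendix C. The Ricci tensor of the layer

For the metric (16) with $W<0$, let $e_0,e_1,e_2,e_3$ be the orthonormal frame along $\partial_r$, $\partial_T+\omega\partial_\varphi$, $\partial_\theta$ and $\partial_\varphi$. Consider the null vector $k=(\partial_T+\omega\partial_\varphi)/W-\partial_r/n$.

The order $a^2$ part of ${\rm Ric}(k,k)$ has a term quadratic in $\omega_1$ and a term linear in the $O(a^2)$ perturbation. The quadratic term vanishes. Indeed, for $W=W_0$, $n=1$, $F_i=r$ and any $\omega(r)$, the field $k$ is geodesic, twist-free and shear-free, and its area radius $r$ is an affine parameter. Raychaudhuri's equation then gives ${\rm Ric}(k,k)=0$.

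For the linear term we can set $\omega=0$. Then ${\rm Ric}(k,k)=(R^r{}_r-R^T{}_T)/W$. To linear order this equals
$$
-\sum_{i=1}^2\frac{(F_i'/n)'}{nF_i}+\frac{\Delta_S\log(|W|/n)}{r^2W},
$$
which produces the first two terms of (17). The first-order frame-dragging equation [21] gives
$$
{\rm Ric}(k,e_3)=\pm\frac{(r^4\omega')'s}{2r^3}+O(a^3)=\mp\frac{3aj's}{r^3}+O(a^3).
$$
By (5), both $R_{00}+R_{22}$ and $R_{00}+R_{33}$ equal $3\mu'/r^2+O(a^2)$.

The symmetry $(T,\varphi)\mapsto(-T,-\varphi)$ leaves only two off-diagonal components, $R_{13}$ and $R_{02}=O(a^2)$. Moreover $R_{00}+R_{11}=|W|\,{\rm Ric}(k,k)$ and $R_{13}^2=|W|\,{\rm Ric}(k,e_3)^2$. On a null vector $e_0+\sum x_ie_i$, with $|x|=1$, the Ricci form is
$$
\sum_{i=1}^3(R_{00}+R_{ii})x_i^2+2R_{13}x_1x_3+2R_{02}x_2 .
$$
Its $(x_1,x_3)$ block has determinant $3a^2|W_0|\mu'\mathcal M/r^2+O(a^4)$, and positive trace of order one. On a compact interval where $\mu'>0$ and $\mathcal M>0$, the block is therefore at least $Ca^2(x_1^2+x_3^2)$, for some $C>0$. The remaining terms are at least $Cx_2^2-O(a^4)$. The total is positive for small $a\neq0$, which proves the criterion.

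For the metric (2), put $\mathcal A=(r^2+a^2)^2-\Delta a^2s^2$. Then
$$
W=\frac{\Delta\Sigma}{\mathcal A},\qquad n^2=\frac{\Sigma^2}{\mathcal A},\qquad F_1F_2=\sqrt{\mathcal A},\qquad\omega=\frac{2aMr}{\mathcal A}.
$$
Expanding gives $j=\mu$ and
$$
n_2-(rf_2)'=\frac{2-3s^2-2M's^2}{4r^2},\qquad\Delta_S\Big(\frac{W_2}{W_0}-n_2\Big)=\frac{W_0(2-3s^2)}{r^2}.
$$
Since $(M'/r^2)'=-3\mu'/r^3$, it follows that $\mathcal M=0$. Also $Y=-M'/3r^2$, which vanishes for Kerr. The factor $e^{2a^2\chi}$ adds $2\chi$, $2\chi$ and $\chi$ to $W_2/W_0$, $n_2$ and $f_2$ respectively, so it adds $-2\chi''$ to $\mathcal M$.
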